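\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{T}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{D}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inr}{int}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title{Gaussian fields conditioned to be convex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{abstract}
The convex rearrangement of a Gaussian random walk has the law of the walk conditioned to be convex. We carry this second description to every dimension.

The fractional Brownian field of index $\alpha\in(0,2)$ on a convex body of $\R^d$, conditioned to be convex on a fine grid, is shown to have a deterministic limit shape and to satisfy a large deviation principle, for all $d$ and $\alpha$. A phase transition occurs at $d+\alpha=4$. Below it, replacing the grid by Poisson points gives an explicit and isotropic answer: the limit shape minimizes the Cameron--Martin energy minus $1/d$ times the Shannon entropy of its gradient distribution. For Brownian motion this is the Gaussian Lorenz curve.

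\paragraph{keyword} random fields, convex rearrangement, limit shape, large deviations, entropic repulsion

\paragraph{MSC} 60G60, 60F10, 60D05

\section*{Introduction and notation}

Lebesgue measure, in any dimension, is written $\vol$. The symbol $|\cdot|$ is used for the Euclidean norm of a vector or a matrix, and for the cardinality of a set. Symmetric matrices are ordered as quadratic forms, and $q_A(x)=\frac12\langle x,Ax\rangle$. Throughout, $K\subset[0,1]^d$ is a convex body, $C(K)$ carries the uniform norm $\|\cdot\|_\infty$, and $N=n^d$. For $\psi$ convex on $K$, $\mu_{\nabla\psi}$ is the image of Lebesgue measure under $\nabla\psi$, and $D^2\psi$ is the Hessian in the sense of Alexandrov, which is the density of the absolutely continuous part of the distributional Hessian. We write LDP for large deviation principle. Constants $c,C$ may change from line to line.

\paragraph{Preliminary example}
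Take a walk with $n$ independent standard normal steps. Sorting the steps in increasing order produces a convex path, the \emph{convex rearrangement} of the walk. Davydov and Vershik \cite{DV} proved that, after rescaling, it converges to the Gaussian Lorenz curve $GL_1$, the convex function on $[0,1]$ that vanishes at $0$ and whose derivative is normally distributed.

The same random path can be obtained without sorting. The walk happens to be convex with probability $1/n!$, and given this event its steps are distributed as order statistics. Hence $GL_1$ is also \emph{the limit shape of Brownian motion conditioned to be convex on a fine grid}.\\

In several variables these two descriptions lead to different objects. Lachi\`eze-Rey and Davydov \cite{LD} extended the first one. They interpolate a Gaussian field on a triangulation and replace it, through Brenier's theorem, by the convex function with the same gradient distribution. The limit is then given by a law of large numbers for the gradients. It depends on the triangulation, and they point out that the universality of the Lorenz curve is lost.

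This paper extends the second description. No exchangeability is available here: the increments have long-range correlations, and convexity on a finite subset of $\R^d$ is a system of linear inequalities of unbounded range. Let $X$ be the fractional Brownian field of index $\alpha\in(0,2)$, and let $\Omega_n$ be the event that $X$ agrees with a convex function on a grid of mesh $1/n$ in $K$. We prove that, given $\Omega_n$, the field $X/a_n$ converges to a deterministic convex function, with the following scales.
\begin{center}
\begin{tabular}{c|c|c}
 & $a_n$ & $-\log\Pb(\Omega_n)$\\ \hline
$d+\alpha<4$ & $n^{d/2}$ & $\frac12(4-d-\alpha)\vol(K)\,n^d\log n+O(n^d)$\\
$d+\alpha=4$ & $n^{d/2}$ & of order $n^d$\\
$d+\alpha>4$ & $n^{2-\alpha/2}\sqrt{2(d+\alpha-4)\log n}$ & $(c+o(1))\,n^{4-\alpha}\log n$
\end{tabular}
\end{center}
In each case we obtain a full LDP. The first regime contains every planar fractional Brownian field. There we can also take Poisson points instead of the grid, and the limit shape is then the unique convex minimizer of
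\begin{equation}\label{eq:main}
\frac12\|\psi\|_K^2-\frac1d\int_K\log\det D^2\psi ,
\end{equation}
where $\|\cdot\|_K$ is the Cameron--Martin norm. When $\vol(K)=1$, the integral is the Shannon entropy of $\mu_{\nabla\psi}$. This minimizer is a multivariate Lorenz curve in which no triangulation or preferred direction appears.

To our knowledge, no limit shape for this conditioning was known apart from $d=\alpha=1$. The closest work on random convex surfaces is that of Narayanan and Sheffield \cite{NS}, who prove an LDP for hives, which are discrete concave functions on the planar triangular lattice. We borrow from them the principle of a surface tension depending on the Hessian, and the use of Bronshtein's entropy bound. That affine invariance should determine such a functional is familiar from random convex polygons \cite{Ba}. Convex perturbations of a quadratic over a Poisson process, normalized by a linear change of variables, also occur in the study of convex least squares \cite{LS}. Our third regime is a form of entropic repulsion, and we follow there the strategy of Bolthausen, Deuschel and Zeitouni \cite{BDZ}. The positivity constraint for a wide class of strongly correlated fields is treated in \cite{FFM}. Finally, Gaussian priors truncated by shape constraints are known to drift away from the origin \cite{ZRPB}. Our results give the size and the profile of such a drift.

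In Section \ref{sec:ent} we compute, in any dimension, the volume of the set of convex data close to a given convex function. Section \ref{sec:main} states the two limit theorems, and Section \ref{sec:ex} illustrates them. Remaining questions are listed in Section \ref{sec:disc}, and the longer proofs are gathered in Section \ref{sec:proofs}.

\section{Convex data and their entropy}\label{sec:ent}

\subsection{Nodes and convex vectors}

Let $\Pi$ be either the grid $\Z^d+(\frac12,\dots,\frac12)$ or a Poisson process of intensity one on $\R^d$. The \emph{nodes} are the points of
\[
P_n=K\cap n^{-1}\Pi .
\]
In the Poisson case the nodes are frozen: the results hold for almost every $\Pi$. We freely index a vector on $P_n$ by the corresponding points of $\Pi$.

\begin{D}
Let $P\subset\R^d$ be finite. A vector $v\in\R^P$ is convex if it is the restriction of a convex function on $\R^d$.
\end{D}
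It is enough that $v$ have a supporting affine function at each point of $P$. The next two lemmas serve respectively to build convex vectors and to count them.

\begin{Lm}\label{lm:glue}
Let $\Psi$ be convex and $C^2$ on an open convex set $V$, and let $U_1,\dots,U_k$ be disjoint open convex subsets of $V$. Let $f_i$ be continuous on $\R^d$ and zero off $U_i$. If $q_{A_i}+f_i$ is convex and $D^2\Psi\ge A_i$ on $U_i$ for each $i$, then $\Psi+\sum f_i$ is convex on $V$.
\end{Lm}
\begin{proof}
On a line with direction $e$, the second derivative of $f_i$ is a measure, at least $-\langle e,A_ie\rangle dt$, carried by the closure of the interval cut out by $U_i$. It is therefore at least $-\langle e,A_ie\rangle\mathbf 1_{U_i}dt$. Sum over $i$.
\end{proof}

\begin{Lm}\label{lm:bron}
Let $P\subset[0,1]^d$ have $m$ points. The restrictions to $P$ of the convex functions on $[0,1]^d$ that are $M$-Lipschitz and bounded by $M$ form a set of volume at most $(CMm^{-2/d})^m$.
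\end{Lm}
\begin{proof}
By Bronshtein's theorem \cite{Br}, these functions are covered by $\exp(C\delta^{-d/2})$ uniform balls of radius $M\delta$, for $0<\delta\le1$. Take $\delta=m^{-2/d}$.
\end{proof}

Fix $\varphi\in C_c^\infty(B(0,1))$ with $\varphi(0)>0$ and $|D^2\varphi|\le1$. For $x\in\Pi$, let $r_x$ be the smaller of two numbers: half the distance from $x$ to $\Pi\setminus\{x\}$, and the distance from $x$ to the hyperplanes $\{y_j=k\}$, $k\in\Z$. The \emph{bumps}
\[
\varphi_x=r_x^2\,\varphi\big((\cdot-x)/r_x\big)
\]
have disjoint supports, each inside a unit cell of $\Z^d$, and satisfy $|D^2\varphi_x|\le1$. For both choices of $\Pi$, the sum $\sum_{x\in\Pi\cap(0,1)^d}(1+|\log r_x|)$ is integrable.

\subsection{The surface tension}

A \emph{box} is a product of open intervals with integer endpoints. For a box $Q$ and a positive definite matrix $A$, put
\begin{align*}
\mathcal D(Q,A)&=\{f|_{\Pi\cap Q}:\ f=0\text{ off }Q,\ q_A+f\text{ convex on }\R^d\},\\
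e_Q(w)&=\inf\Big\{\int|D^2f|^2:\ f\in C_c^\infty(Q),\ f=w\text{ on }\Pi\cap Q\Big\},\\
F_\kappa(Q,A)&=\log\int_{\mathcal D(Q,A)}\exp(-\kappa e_Q(w))\,dw,\qquad\kappa\ge0,
\end{align*}
with $F_\kappa=0$ if $\Pi\cap Q$ is empty. We use $\kappa>0$ only when $d\le3$. In that case point evaluations are continuous on the Sobolev space $H_0^2(Q)$, and $e_Q$ is a minimum over that space.

\begin{Lm}\label{lm:sigma}
Almost surely, $n^{-d}F_\kappa((0,n)^d,A)$ converges to the finite number
\[
\sigma_\kappa(A)=\lim_{L\to\infty}\frac{\E F_\kappa((0,L)^d,A)}{L^d}=\sup_Q\frac{\E F_\kappa(Q,A)}{\vol(Q)}.
\]
The function $\sigma_\kappa$ is concave, continuous and non-decreasing. Moreover $\sigma_\kappa\uparrow\sigma_0$ as $\kappa\downarrow0$, and $\sigma_0(tA)=\sigma_0(A)+\log t$.
\end{Lm}
\begin{proof}
If $Q$ is partitioned into boxes $Q_i$, then $\prod\mathcal D(Q_i,A)\subset\mathcal D(Q,A)$ by Lemma \ref{lm:glue}, and $e_Q\le\sum e_{Q_i}$. So $F_\kappa(\cdot,A)$ is superadditive.

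If $A\ge tI$, the functions $\sum t_x\varphi_x$ with $0\le t_x\le t$ are admissible, whence
\[
F_\kappa(Q,A)\ge\sum_{x\in\Pi\cap Q}\log(t\varphi(0)r_x^2)-\kappa t^2\vol(Q).
\]
Next let $Q$ be a cube of side $L$ containing $m$ points. After subtracting the tangent plane of $q_A$ at the centre, each admissible $q_A+f$ is bounded by $C|A|L^2$ and $C|A|L$-Lipschitz on $Q$. Lemma \ref{lm:bron} gives $F_\kappa(Q,A)\le m\log(C|A|L^2m^{-2/d})\le C_AL^d$.

Since translates of any box tile some cube, $F_\kappa$ is integrable and the supremum above is finite. These are the hypotheses of the superadditive ergodic theorem of Akcoglu and Krengel \cite{AK}, which gives the convergence. The limit is constant because $\Pi$ is ergodic under $\Z^d$.

The set $\{(A,w):w\in\mathcal D(Q,A)\}$ is convex and $e_Q$ is a convex function, so $F_\kappa(Q,\cdot)$ is concave by Pr\'ekopa's theorem. Thus $\sigma_\kappa$ is concave and finite, hence continuous. The set $\mathcal D(Q,A)$ increases with $A$ and $\mathcal D(Q,tA)=t\mathcal D(Q,A)$, which gives monotonicity and scaling. Finally $\E F_\kappa\uparrow\E F_0$, and the suprema over $\kappa$ and $Q$ commute.
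\end{proof}

For semidefinite $A$ set $\sigma_\kappa(A)=\inf_{t>0}\sigma_\kappa(A+tI)$. For convex $\psi\in C(K)$ define
\[
S_\kappa(\psi)=\int_K\sigma_\kappa(D^2\psi)\in[-\infty,\infty).
\]
To see that this makes sense, let $K_t$ be the set of points of $K$ at distance at least $t$ from $\partial K$. Then $\int_{K_t}\operatorname{tr}D^2\psi\le C\|\psi\|_\infty/t$, so $\log(1+\operatorname{tr}D^2\psi)$ is integrable by Jensen's inequality on dyadic layers. On the other hand $\sigma_\kappa(A)\le\sigma_0(I)+\log\operatorname{tr}A$. The functional $S_\kappa$ is concave.

\subsection{The entropy theorem}

For $\psi\in C(K)$, the convex data near $\psi$ are described, in units of $n^{-2}$, by
\[
W_n(\psi,\eps)=\{w\in\R^{P_n}:\ \psi+n^{-2}w\text{ is convex on }P_n,\ \max|n^{-2}w|\le\eps\}.
\]

\begin{T}\label{th:ent}
Let $d\ge1$. For almost every $\Pi$ and every convex $\psi\in C(K)$,
\[
\lim_{\eps\to0}\liminf_{n}\frac{\log\vol W_n(\psi,\eps)}N=\lim_{\eps\to0}\limsup_{n}\frac{\log\vol W_n(\psi,\eps)}N=S_0(\psi).
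\]
For Poisson nodes there is a constant $c_d\in\R$ such that
\begin{equation}\label{eq:logdet}
\sigma_0(A)=c_d+\frac1d\log\det A .
\end{equation}
\end{T}
The proof is in Section \ref{pf:ent}.

Formula \eqref{eq:logdet} makes $S_0$ a function of the gradient distribution. Suppose $\vol(K)=1$. By the area formula \cite[Lemma 5.5.3]{AGS}, $\mu_{\nabla\psi}$ has a density $p$ exactly when $\det D^2\psi>0$ a.e., and then $p(\nabla\psi)\det D^2\psi=1$ a.e. Hence
\begin{equation}\label{eq:shannon}
\int_K\log\det D^2\psi=\Ent(\mu_{\nabla\psi}):=-\int p\log p,
\end{equation}
with the value $-\infty$ when there is no density.

\section{Asymptotic shape of conditioned fields}\label{sec:main}

\subsection{Framework}

Let $X$ be the continuous centered Gaussian field on $\R^d$, independent of $\Pi$, with covariance $\frac12(|x|^\alpha+|y|^\alpha-|x-y|^\alpha)$, where $0<\alpha<2$. From now on $\Pb$ refers to $X$ alone, and
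\[
\Omega_n=\{X|_{P_n}\text{ is convex}\}.
\]
The Cameron--Martin space $\Hc$ of $X$ is the completion of $\{f-f(0):f\in C_c^\infty(\R^d)\}$ for the norm
\[
\|f\|^2=c_{d,\alpha}\int|\xi|^{d+\alpha}|\hat f(\xi)|^2d\xi .
\]
Its elements satisfy $|f(x)-f(y)|\le\|f\|\,|x-y|^{\alpha/2}$. For $\psi\in C(K)$, let $\|\psi\|_K\in[0,\infty]$ be the least norm of an extension of $\psi$ in $\Hc$. For $v\in\R^{P_n}$, let $\|v\|_n$ be the least norm of an interpolant of $v$. If $\Sigma_n$ is the covariance matrix of $X|_{P_n}$, then $\|v\|_n^2=\langle v,\Sigma_n^{-1}v\rangle$.

The equality $d+\alpha=4$ holds only for $(d,\alpha)=(3,1)$. Since $\Delta^2|x|=-8\pi\delta_0$ in $\R^3$, one then has $\frac12\|f\|^2=\frac1{8\pi}\int|D^2f|^2$. Accordingly, put
\[
\kappa_*=0\ \text{ if }d+\alpha<4,\qquad\kappa_*=\frac1{8\pi}\ \text{ if }d+\alpha=4.
\]

\subsection{The case $d+\alpha\le4$}

\begin{T}\label{th:low}
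Assume $d+\alpha\le4$, with grid or Poisson nodes. Put
\[
J(\psi)=\tfrac12\|\psi\|_K^2-S_{\kappa_*}(\psi)
\]
for convex $\psi\in C(K)$, and $J=\infty$ otherwise. Then $J$ has a unique minimizer $\psi_*$, and the following holds for almost every $\Pi$.

Under $\Pb(\cdot\mid\Omega_n)$, the field $X/\sqrt N$ satisfies the LDP in $C(K)$ with speed $N$ and good rate function $J-\min J$. In particular it converges uniformly to $\psi_*$ in probability. Furthermore, with $\Lambda_n=(n^{d-4}/2\pi)^{|P_n|/2}(\det\Sigma_n)^{-1/2}$,
\begin{align*}
\log\Pb(\Omega_n)&=\log\Lambda_n-N\min J+o(N)\\
&=-\frac{4-d-\alpha}2\vol(K)\,N\log n+O(N).
\end{align*}
For Poisson nodes and $d+\alpha<4$, $J$ equals \eqref{eq:main} up to an additive constant.
\end{T}
The proof is in Section \ref{pf:low}.

\subsection{The case $d+\alpha>4$}

Let $\mathcal L$ be the set of finitely supported probability measures on $\Z^d$ with mean zero. For $\lambda\in\mathcal L$, write
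\[
\Delta^\lambda f(z)=\sum_y\lambda_yf(z+y)-f(z),
\]
and let $\sd(\lambda)$ be the standard deviation of $\Delta^\lambda X(0)$. Define the closed convex set of symmetric matrices
\[
\Ac=\Big\{A:\ \sum_y\lambda_yq_A(y)\ge\sd(\lambda)\text{ for all }\lambda\in\mathcal L\Big\}.
\]
It contains $2I$, because $\sd(\lambda)\le\sum\lambda_y|y|^{\alpha/2}$. Taking $\lambda=\frac12(\delta_y+\delta_{-y})$ shows that each $A\in\Ac$ satisfies $\langle y,Ay\rangle\ge\sqrt{4-2^\alpha}\,|y|^{\alpha/2}$ on $\Z^d$, so it is semidefinite and nonzero.

\begin{T}\label{th:high}
Assume $d+\alpha>4$, with grid nodes, and let
\[
a_n=n^{2-\alpha/2}\sqrt{2(d+\alpha-4)\log n}.
\]
Put $J(\psi)=\frac12\|\psi\|_K^2$ if $\psi$ is convex and $D^2\psi\in\Ac$ a.e., and $J=\infty$ otherwise. Then $J$ has a unique minimizer $\psi_*$, and $0<J(\psi_*)<\infty$.

Under $\Pb(\cdot\mid\Omega_n)$, the field $X/a_n$ satisfies the LDP in $C(K)$ with speed $a_n^2$ and good rate function $J-\min J$. It converges uniformly to $\psi_*$ in probability, and
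\[
\log\Pb(\Omega_n)\sim-(d+\alpha-4)\,\|\psi_*\|_K^2\,n^{4-\alpha}\log n .
\]
\end{T}
The proof is in Section \ref{pf:high}.

The threshold has a simple interpretation. A convex profile of height $\sqrt N$ leaves each node a margin of order $n^{d/2-2}$, while the field fluctuates by $n^{-\alpha/2}$ between neighbours. When $d+\alpha<4$ the fluctuations must be compressed into the margin, and volume decides the shape. When $d+\alpha>4$ it is cheaper to add a profile curved enough to absorb them.

\section{Examples}\label{sec:ex}

\subsection{Brownian motion and L\'evy's field}

Let $d=\alpha=1$ and $K=[0,1]$. For both kinds of nodes $\sigma_0(a)=\sigma_0(1)+\log a$. For convex $\psi$ with $\psi(0)=0$ and $\mu=\mu_{\psi'}$, identity \eqref{eq:shannon} gives
\[
J(\psi)=\frac12\int x^2\mu(dx)-\Ent(\mu)+\text{const}.
\]
Up to a constant, this is the relative entropy of $\mu$ with respect to the standard normal law. Thus $\psi_*=GL_1$, and Theorem \ref{th:low} agrees with Sanov's theorem and with the value $1/n!$ of the preliminary example.

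Keep $\alpha=1$ and take the grid in $K=[0,1]^d$. Then $-\log\Pb(\Omega_n)$ is equivalent to $\frac12n^2\log n$ for $d=2$, and to $(d-3)\|\psi_*\|_K^2\,n^3\log n$ for $d\ge4$. For $d=3$ it is of order $n^3$. Indeed it is $O(n^3)$ by Theorem \ref{th:low}. Conversely $\psi_*\ne0$ because $\sigma_{\kappa_*}(0)=-\infty$, so that $\Pb(\Omega_n)\le2\Pb(\|X\|_\infty\ge c\sqrt N)\le e^{-c'N}$ for large $n$.

\subsection{Poisson nodes}

Let $d+\alpha<4$. Modulo additive constants, both terms of \eqref{eq:main} are invariant under isometries. By uniqueness, moving $K$ by an isometry moves $\psi_*$ with it, up to a constant. In particular $\psi_*$ is radial when $K$ is a ball. Since $J(\psi_*)$ is finite, the limiting gradient distribution is absolutely continuous. Minimizing $t\mapsto J(t\psi_*)$ gives the identity $\|\psi_*\|_K^2=\vol(K)$.

\subsection{Grid nodes}

Formula \eqref{eq:logdet} fails on the grid when $d\ge2$. Take $w\in\mathcal D((0,L)^d,A)$, extended by zero, and a row of $L$ nodes parallel to the first axis. The second differences $y_0,\dots,y_{L+1}$ of $q_A+w$ along this row are nonnegative, with sum $(L+2)A_{11}$. The affine map from the row of $w$ to $(y_1,\dots,y_L)$ has Jacobian $L+1$. Each row therefore contributes a volume at most $((L+2)A_{11})^L/L!$, and
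\[
\sigma_0(A)\le1+\log A_{11}.
\]
So $\sigma_0$ is unbounded below on $\{\det A=1\}$. The rate function retains the directions of the grid, as do the limits found in \cite{LD}.

\section{Discussion}\label{sec:disc}

The Euler--Lagrange equation of \eqref{eq:main} reads, formally, $\langle\psi,f\rangle_K=\frac1d\int_K\sum\psi^{ij}\partial_{ij}f$, where $(\psi^{ij})$ is the inverse Hessian. The right side is the weak form of Abreu's scalar curvature operator, and $-\int\log\det D^2\psi$ is the nonlinear part of the toric Mabuchi energy \cite{Do}. We have not proved that $\psi_*$ is smooth, so we claim only the variational characterization.

Two other points are left open: the value of $c_d$, which does not affect the limit shape, and Poisson nodes with $d+\alpha>4$. In the latter case we expect clusters of close nodes to change the scale $a_n$.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary estimates}

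Call $L$-cubes the boxes $Lk+(0,L)^d$, $k\in\Z^d$. Below, $\kappa$ is rational or equal to $\kappa_*$. We fix a configuration $\Pi$ for which Lemma \ref{lm:sigma} holds for all rational $A$, and which has the following two almost sure properties.

\begin{itemize}
\item[(P1)] For large $n$, every open ball of radius $n^{-1/2}/8$ in $K$ contains a node, and $|P_n\setminus K_t|\le CtN$ for all $t\ge n^{-1/2}$. Also $|P_n|=\vol(K)N+O(N/\log n)$.
\item[(P2)] Let $G(Q)$ be $\sum_{x\in\Pi\cap Q}(1+|\log r_x|)$, $F_\kappa(Q,A)$ or $|F_\kappa(Q,A)|$, with $A$ rational. For each $L$ and each Jordan measurable $U\subset[0,1]^d$,
\[
\frac1N\sum_{L\text{-cubes }Q\subset nU}G(Q)\to\vol(U)\,L^{-d}\,\E G((0,L)^d).
\]
\end{itemize}
Property (P1) follows from Poisson tail bounds and the Borel--Cantelli lemma. Property (P2) is the ergodic theorem when $U$ is a rational rectangle, and extends to Jordan sets by approximation. Both are obvious for the grid.

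If $Q_n$ are boxes and $n^{-1}Q_n$ converges to a cube $Q$ with closure in $(0,1)^d$, then for every positive definite $A$,
\begin{equation}\label{eq:cube}
\limsup_n N^{-1}F_\kappa(Q_n,A)\le\vol(Q)\,\sigma_\kappa(A).
\end{equation}
Indeed, partition $(0,n)^d$ into $Q_n$, $L$-cubes, and unit cells within distance $CL$ of the two boundaries. For rational $A$, superadditivity and (P2) bound the left side by $\sigma_\kappa(A)-(1-\vol Q)L^{-d}\E F_\kappa((0,L)^d,A)$. Let $L\to\infty$. The general case follows by monotonicity and continuity.

\begin{Lm}\label{lm:crude}
$\mathbf{(i)}$ Let $\psi\in C(K)$, $\eps>0$, and let $K'\subset\inr K$ be compact. For large $n$, every convex function $u$ on $\R^d$ with $|u-\psi|\le\eps$ on $P_n$ satisfies $|u-\psi|\le4\eps$ on $K'$.

$\mathbf{(ii)}$ Let $U\subset K$ be Jordan measurable and $M\ge1$. Let $V_n$ be the projection on $\R^{P_n\cap U}$ of the set of convex vectors on $P_n$ bounded by $Mn^2$. Then $\limsup N^{-1}\log\vol V_n\le C_M\vol(U)^{1/4}$.
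\end{Lm}
\begin{proof}
Put $\delta=n^{-1/2}/4$. Each $y\in K_\delta$ lies in the convex hull of the nodes of $B(y,\delta)$, since otherwise a half-ball would be free of nodes, against (P1). This bounds a convex function $u$ from above by its values at nearby nodes. A lower bound follows from $u(y)\ge2u(x)-u(2x-y)$, where $x$ is a node within $\delta/2$ of $y$. This proves (i).

The same two bounds show that if $|u|\le M$ on $P_n$ and $t\ge n^{-1/2}$, then $|u|\le3M$ on $K_{t/2}$. The subgradients of $u$ on $K_t$ are then bounded by $12M/t$. For $j\ge1$ with $2^{-j}\ge n^{-1/2}$, let $Np_j$ be the number of nodes of $U$ whose distance to $\partial K$ lies in $[2^{-j},2^{1-j})$. Apply Lemma \ref{lm:bron} to each layer, after replacing $u$ by the maximum of its supporting affine functions at the nodes of that layer. At most $Cn^{-1/2}N$ nodes remain, so
\[
\frac{\log\vol V_n}N\le\sum_jp_j\log\big(CM2^jp_j^{-2/d}\big)+Cn^{-1/2}\log(2Mn^2)\le C_M\sum_jj\sqrt{p_j}+o(1).
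\]
Conclude with $p_j\le\min(C2^{-j},\vol(U)+o(1))$.
\end{proof}

Call $\psi$ \emph{regular} if it is smooth with positive definite Hessian on a neighbourhood of $K$.

\begin{Lm}\label{lm:approx}
Every convex $\psi\in C(K)$ is a uniform limit of regular functions $\psi_k$ with $\liminf S_\kappa(\psi_k)\ge S_\kappa(\psi)$. If $\|\psi\|_K<\infty$, one can take $\psi_k\in\Hc$ with $\|\psi_k\|\to\|\psi\|_K$. If $D^2\psi\in\Ac$ a.e., then also $D^2\psi_k-t_kI\in\Ac$ near $K$, for some $t_k>0$.
\end{Lm}
\begin{proof}
Let $h$ be a continuous extension of $\psi$, the minimal one if $\|\psi\|_K<\infty$. Fix $x_0\in\inr K$ and put $T(x)=x_0+\tau(x-x_0)$ with $\tau<1$. Let $k_\delta$ be a mollifier, and let $\zeta\in C_c^\infty$ equal $q_I$ near $K$. For $\delta$ small in terms of $\tau$, the function $\tilde\psi=\tau^{-2}(h\circ T)*k_\delta+t\zeta$ satisfies, near $K$,
\[
D^2\tilde\psi\ge k_\delta*\big((D^2\psi)\circ T\big)+tI .
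\]
So it is regular, and the assertion about $\Ac$ follows from the convexity of that set. By Jensen's inequality, $\sigma_\kappa(D^2\tilde\psi)\ge k_\delta*(\sigma_\kappa(D^2\psi)\circ T)$. If $S_\kappa(\psi)>-\infty$, the integral over $K$ of the right side tends to $S_\kappa(\psi)$ as $\delta,t\to0$ and then $\tau\to1$. Finally, translations and dilations are strongly continuous for $\|\cdot\|$, so $\tilde\psi-\tilde\psi(0)\to h$ in $\Hc$ when $h\in\Hc$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ent}}\label{pf:ent}

Together with the volume we estimate the weighted volume needed for Theorem \ref{th:low},
\[
G_n(\psi,\eps)=\int_{W_n(\psi,\eps)}\exp\Big(-\frac N2\|n^{-2}w\|_n^2\Big)dw .
\]
Let $W_n^R$ be the part of $W_n(\psi,\eps)$ where $\|n^{-2}w\|_n\le R$. For $\eps\le1$, Lemma \ref{lm:crude}(ii) shows that the rest contributes at most $e^{N(C-R^2/2)}$ to $G_n$. For $w\in W_n^R$, the minimal interpolant $f_w$ of $n^{-2}w$ is uniformly H\"older, so for large $n$
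\begin{equation}\label{eq:fw}
\|f_w\|\le R,\qquad|f_w|\le2\eps\ \text{ on }K.
\end{equation}

\begin{Lm}\label{lm:lower}
If $\psi$ is regular and $\eps>0$, then $\liminf N^{-1}\log\vol W_n(\psi,\eps)\ge S_0(\psi)$. If $d+\alpha\le4$, then also $\liminf N^{-1}\log G_n(\psi,\eps)\ge S_{\kappa_*}(\psi)$.
\end{Lm}
\begin{proof}
Fix $\kappa$ and $\eta>0$. Partition $K$ into finitely many Jordan sets $U_j$, and choose rational positive definite matrices $A_j$, with $A_j\le D^2\psi$ on $U_j$ and
\[
\sum_j\vol(U_j)\sigma_\kappa(A_j)\ge S_\kappa(\psi)-\eta .
\]
Take $t\in(0,1)$ with $D^2\psi\ge tI$ near $K$. On each $L$-cube $Q\subset nU_j$, choose $w$ freely in $\mathcal D(Q,A_j)$. At each remaining point $x\in\Pi\cap nK$, choose $w(x)=t_x\varphi_x(x)$ with $0\le t_x\le t$.

By Lemma \ref{lm:glue} with $\Psi=n^2\psi(\cdot/n)$, the vector $\psi+n^{-2}w$ is convex. Since $|w|\le CL^2$ at every node, $w\in W_n(\psi,\eps)$ for large $n$. The remaining points lie in $o(N)$ cells, and the sum of $|\log(t\varphi(0)r_x^2)|$ over them is $o(N)$ by (P2). With $\kappa=0$ we get
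\[
\log\vol W_n(\psi,\eps)\ge\sum_j\sum_{Q\subset nU_j}F_0(Q,A_j)-o(N).
\]
The first claim follows from (P2), letting $L\to\infty$ and $\eta\to0$.

Now let $d+\alpha\le4$. Interpolate $w$ by the function $g$ made of the minimizers of $e_Q$ on the cubes and of the bumps $t_x\varphi_x$ elsewhere. Then $g(0)=0$ and $\int|D^2g|^2\le\sum_Qe_Q(w)+o(N)$. By scaling,
\[
N\|n^{-2}w\|_n^2\le N\|n^{-2}g(n\,\cdot)\|^2=n^{d+\alpha-4}\|g\|^2 .
\]
If $d+\alpha=4$, this equals $2\kappa_*\int|D^2g|^2$, and we take $\kappa=\kappa_*$. If $d+\alpha<4$, Poincar\'e's inequality in each cube or cell gives $\|g\|^2\le C\int(g^2+|D^2g|^2)\le C_L\int|D^2g|^2$. The right side of the display is then at most $2\kappa\int|D^2g|^2$ for large $n$, whatever $\kappa>0$ was chosen. In both cases
\[
\log G_n(\psi,\eps)\ge\sum_j\sum_{Q\subset nU_j}F_\kappa(Q,A_j)-o(N),
\]
so the lower limit is at least $S_\kappa(\psi)$. In the second case, let $\kappa\downarrow0$.
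\end{proof}

\begin{Lm}\label{lm:upper}
Let $\psi\in C(K)$ be convex.

$\mathbf{(i)}$ $\lim_{\eps\to0}\limsup_nN^{-1}\log\vol W_n(\psi,\eps)\le S_0(\psi)$.

$\mathbf{(ii)}$ If $d+\alpha\le4$ and $\|\psi\|_K<\infty$, then $\lim_{\eps\to0}\limsup_nN^{-1}\log G_n(\psi,\eps)\le S_{\kappa_*}(\psi)$.
\end{Lm}
\begin{proof}
Since $G_n\le\vol W_n$, part (ii) needs a proof only for $(d,\alpha)=(3,1)$, and it suffices to bound the integral over $W_n^R$ for each fixed $R$. We treat both parts together, with $\kappa=0$ in (i) and $\kappa=\kappa_*$ in (ii). The plan is to modify the data near the faces of small cubes so that they belong to the sets $\mathcal D$.

\textbf{Choice of the cubes.}
Fix $t,\theta\in(0,\frac12)$ and let $Q^0=(-\frac12,\frac12)^d$. Take a smooth compactly supported $\chi$, equal to $2$ on $(1-\theta)Q^0$ and to $-2$ near $\partial Q^0$. Choose $\beta>0$ with
\[
\beta|D^2\chi|\le t/2,\qquad\beta(1+|D^2\chi|+|\nabla\chi|^2)\le\theta .
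\]
Alexandrov's theorem gives, at almost every point, a second order expansion of $\psi$ and a first order expansion of its subgradients. We combine it with Lebesgue's differentiation theorem and Vitali's covering theorem. This yields finitely many disjoint open cubes $Q_i$, with closures in $\inr K$, which cover $K$ up to volume $\theta$ and have the following properties. Let $z_i$ be the centre and $\ell_i$ the side of $Q_i$. Let $T_i$ be the second order Taylor polynomial of $\psi$ at $z_i$, and put $B_i=D^2\psi(z_i)$, $A_i=B_i+tI$, $s_i=\beta\ell_i^2$. Then
\begin{gather}
|\psi-T_i|\le s_i/2,\qquad|\nabla(\psi-T_i)|\le\beta\ell_i\quad\text{a.e. on }Q_i,\label{eq:taylor}\\
\vol(Q_i)\,\sigma_\kappa(A_i)\le\int_{Q_i}\big(\sigma_\kappa(D^2\psi+tI)+\theta\big).\label{eq:leb}
\end{gather}
In (ii), where $\psi\in H^2(\inr K)$, we also require $\int_{Q_i}|D^2\psi-B_i|^2\le\theta^2\vol(Q_i)$.

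Let $Q_i'$ be the concentric cube of side $(1-\theta)\ell_i$, and call \emph{inner} the nodes of $\bigcup Q_i'$. Let $Q_{i,n}$ be the smallest box containing $nQ_i$. Assume $8\eps\le\min s_i$.

\textbf{Modification near the faces.}
Fix a smooth convex $\Phi$ on $\R$ with $\Phi(s)=0$ for $s\le-1$ and $\Phi(s)=s$ for $s\ge1$. For a function $g$ with $|g|\le s_i$ on $Q_i$, define
\[
\Gamma_ig=s_i\,\Phi\Big(\frac g{s_i}+\chi\Big(\frac{\cdot-z_i}{\ell_i}\Big)\Big)\ \text{ on }Q_i,\qquad\Gamma_ig=0\ \text{ elsewhere}.
\]
It vanishes near $\partial Q_i$ and equals $g+2s_i$ on $Q_i'$.

Given $w\in W_n(\psi,\eps)$, let $u$ be a convex extension of $\psi+n^{-2}w$, and put $g=u-T_i$. For large $n$, Lemma \ref{lm:crude}(i) and \eqref{eq:taylor} give $|g|\le s_i$ on $Q_i$. Write $q=q_{B_i+tI/2}$. Both $q$ and $q+g+s_i\chi((\cdot-z_i)/\ell_i)$ are convex, by the choice of $\beta$. Since $\Phi$ is a supremum of affine functions with slopes in $[0,1]$, on $Q_i$ the function $q+\Gamma_ig$ is a supremum of convex combinations of these two functions, plus constants. Thus $q+\Gamma_ig$ is locally convex, hence convex on $\R^d$.

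Consequently, for all $t_x\in[0,t/2]$, the values on $\Pi\cap Q_{i,n}$ of
\begin{equation}\label{eq:modified}
n^2(\Gamma_ig)(\cdot/n)+\sum_{x\in\Pi\cap Q_{i,n}\setminus nQ_i'}t_x\varphi_x
\end{equation}
form a vector $y_i\in\mathcal D(Q_{i,n},A_i)$. At the inner nodes $y_i=w+n^2(\psi-T_i+2s_i)$, which is a translation independent of $w$. As the $t_x$ vary, the other coordinates of the $y_i$ fill a rectangle whose volume does not depend on $w$. By (P2) this volume is at least $e^{-C_t\theta N}$.

\textbf{Energy of the modification, in case (ii).}
Let $w\in W_n^R$. The function $\tilde g=\psi-T_i+f_w$ agrees with $g$ at the nodes, and $|\tilde g|\le s_i$ on $Q_i$. We may therefore use $\Gamma_i\tilde g\in H_0^2(Q_i)$ in \eqref{eq:modified} to interpolate $y_i$. The chain rule, \eqref{eq:taylor} and the choice of $\beta$ give
\[
|D^2\Gamma_i\tilde g|\le|D^2f_w|+|D^2\psi-B_i|+C\theta+C|\nabla f_w|^2/s_i .
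\]
By \eqref{eq:fw} and the Gagliardo--Nirenberg inequality,
\[
\|\nabla f_w\|_{L^4(K)}^2\le C\|f_w\|_\infty\big(\|D^2f_w\|_{L^2}+\|f_w\|_\infty\big)\le C_R\,\eps .
\]
The bumps have Hessian bounded by $1$ and occupy a volume at most $C\theta N$. Hence, for $\eps$ small enough,
\begin{equation}\label{eq:energy}
\kappa\sum_ie_{Q_{i,n}}(y_i)\le\kappa N\big(\|D^2f_w\|_{L^2}+C\sqrt\theta\big)^2\le\frac N2\|n^{-2}w\|_n^2+C_R\sqrt\theta\,N .
\end{equation}

\textbf{Integration.}
Write $w=(w',w'')$, where $w'$ collects the inner coordinates. Let $H(w')$ be the integral of $\exp(-\kappa\sum e_{Q_{i,n}})$ over the section of $\prod\mathcal D(Q_{i,n},A_i)$ whose inner coordinates are the translate of $w'$. Then
\[
\int H(w')\,dw'=\exp\sum_iF_\kappa(Q_{i,n},A_i).
\]
The integrand we want to bound is $1$ on $W_n$ in (i), and $\exp(-\frac N2\|n^{-2}w\|_n^2)$ on $W_n^R$ in (ii). The section contains the rectangle found above, so by \eqref{eq:energy} this integrand is at most $\exp(C_{t,R}\sqrt\theta N)H(w')$. By Lemma \ref{lm:crude}(ii), applied to $K\setminus\bigcup Q_i'$, the variable $w''$ ranges over a set of volume at most $\exp(C\theta^{1/4}N)$.

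Integrate, and use \eqref{eq:cube} and \eqref{eq:leb}. Since $\sigma_\kappa(D^2\psi+tI)\ge\sigma_\kappa(tI)$ on the uncovered part of $K$, the upper limit is at most
\[
\int_K\sigma_\kappa(D^2\psi+tI)+C_{t,R}\,\theta^{1/4}.
\]
Let $\theta\to0$, and then $t\to0$ by monotone convergence.
\end{proof}

If $\|\psi_k-\psi\|_\infty\le\eps/2$, then $W_n(\psi,\eps)$ contains a translate of $W_n(\psi_k,\eps/2)$. So Lemmas \ref{lm:approx}, \ref{lm:lower} and \ref{lm:upper} prove the first assertion of Theorem \ref{th:ent}.

Let now $\Pi$ be Poisson, and let $M$ be a matrix of determinant one. Choose a small ball $K$ and an affine map $T$ with linear part $M$, such that $K$ and $TK$ lie in $[0,1]^d$. The map $T$ preserves convexity and the law of $n^{-1}\Pi$. Therefore $\vol W_n$ has the same law for the pair $(TK,q_A)$ as for the pair $(K,q_A\circ T)$. The two deterministic limits must agree, so $\sigma_0(A)=\sigma_0(M^\top AM)$. Choosing $M^\top AM=(\det A)^{1/d}I$ and using the scaling in Lemma \ref{lm:sigma} gives \eqref{eq:logdet}, with $c_d=\sigma_0(I)$. \qed

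\subsection{Proof of Theorem \ref{th:low}}\label{pf:low}

We use the following standard criterion \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, whose proof does not require the measures to be normalized. Let $\nu_n$ be finite measures on $C(K)$, exponentially tight at speed $v_n$, with total mass at most $e^{Cv_n}$. Suppose that for each $\psi$ the upper and lower limits of $v_n^{-1}\log\nu_n(B(\psi,\eps))$ tend to $-J(\psi)$ as $\eps\to0$, with $J\not\equiv\infty$. Then $J$ has compact level sets, $v_n^{-1}\log\nu_n(C(K))\to-\min J$, and the normalized measures satisfy the LDP with rate $J-\min J$.

Let $\hat X_n$ be the conditional expectation of $X$ given $X|_{P_n}$. It is the minimal interpolant of these values. Put $m=|P_n|$ and
\[
\nu_n=\Lambda_n^{-1}\,\Pb\big(\hat X_n/\sqrt N\in\cdot\,,\ \Omega_n\big).
\]
In the variable $y=n^2N^{-1/2}X|_{P_n}$, the measure $\nu_n$ is the image of
\[
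\mathbf 1_{\{y\text{ convex}\}}\exp\Big(-\frac N2\|n^{-2}y\|_n^2\Big)dy
\]
under the map $y\mapsto\hat y$, where $\hat y$ is the minimal interpolant of $n^{-2}y$.

\textbf{Exponential tightness.}
By Lemma \ref{lm:crude}(ii) and homogeneity, the convex vectors with $\|\hat y\|\le k$ have volume at most $k^me^{CN}$. Summing over integer shells shows that $\nu_n$ has mass at most $e^{CN}$. It also shows that the set $\{\|\hat y\|>R\}$ has mass at most $e^{-NR^2/4}$ for large $R$. The balls of $\Hc$ restrict to compact subsets of $C(K)$, so $\nu_n$ is exponentially tight.

\textbf{Local estimates.}
If $\|\psi\|_K=\infty$, then $\psi$ is at positive distance from each of these compact sets, and the local rate is infinite. For any $\psi$, and convex $y$ with $\|\hat y\|$ bounded, we have for large $n$
\[
\hat y\in B(\psi,\eps)\ \Longrightarrow\ y-n^2\psi\in W_n(\psi,\eps)\ \Longrightarrow\ \hat y\in B(\psi,2\eps).
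\]
If $\psi$ is not convex, Lemma \ref{lm:crude}(i) shows that $W_n(\psi,\eps)$ is empty for small $\eps$ and large $n$. The local rate is again infinite.

Let $\psi$ be convex, with minimal extension $h\in\Hc$. Minimal interpolation is the orthogonal projection on the span of the reproducing kernels at the nodes. Hence, for $w\in W_n^R$,
\[
\|\psi+n^{-2}w\|_n^2=\|\psi\|_n^2+2\langle h,f_w\rangle+\|n^{-2}w\|_n^2 .
\]
The function $h$ is a limit in $\Hc$ of finite combinations of kernels at points of $K$. It follows that $\|\psi\|_n\to\|\psi\|_K$. By \eqref{eq:fw}, it also follows that $\langle h,f_w\rangle\to0$ uniformly on $W_n^R$, as $n\to\infty$ and then $\eps\to0$.

Letting $R\to\infty$, we see that $\nu_n(B(\psi,\eps))$ and $e^{-N\|\psi\|_K^2/2}G_n(\psi,\eps)$ have the same upper and lower exponential rates as $\eps\to0$. Lemma \ref{lm:upper}(ii) bounds the upper rate by $-J(\psi)$. Lemma \ref{lm:lower} gives the matching lower bound for regular $\psi$, and Lemma \ref{lm:approx} extends it to all $\psi$.

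\textbf{Conclusion.}
The criterion gives the LDP for $\hat X_n/\sqrt N$ and the first formula for $\Pb(\Omega_n)$. The minimizer is unique because $\|\cdot\|_K^2$ is strictly convex and $S_{\kappa_*}$ is concave.

The Gaussian field $X-\hat X_n$ is independent of $\Omega_n$. Its variance tends to zero uniformly on $K$, and $\E\|X-\hat X_n\|_\infty\le2\E\|X\|_\infty$. By Gaussian concentration \cite{Le}, $N^{-1}\log\Pb(\|X-\hat X_n\|_\infty>\delta\sqrt N)\to-\infty$ for each $\delta>0$. So $X/\sqrt N$ satisfies the same LDP.

It remains to estimate $\det\Sigma_n$, which is a product of successive conditional variances. Order the nodes along a path that starts at $0$ and runs through the cells of mesh $1/n$ row by row. Its length is at most $CN/n$. Each conditional variance is at most the $\alpha$-th power of the corresponding step, so $\det\Sigma_n\le(C/n)^{\alpha m}$ by the inequality of means. Conversely, $f=\varphi_x(n\,\cdot)\in\Hc$ vanishes at all nodes except $x/n$. The variance of $X(x/n)$ given the other nodes is therefore at least $f(x/n)^2/\|f\|^2=c(r_x/n)^\alpha$. By (P2),
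\[
\log\det\Sigma_n=-\alpha m\log n+O(N),
\]
and (P1) gives the second formula. \qed

\subsection{Proof of Theorem \ref{th:high}}\label{pf:high}

We use three classical facts \cite{Le,LiS}.
\begin{itemize}
\item Schilder's theorem: $X/a_n$ is exponentially tight and satisfies the LDP in $C(K)$, with speed $a_n^2$ and rate $\frac12\|\cdot\|_K^2$.
\item The shift inequality: $\Pb(X\in h+E)\ge e^{-\|h\|^2/2}\,\Pb(X\in E)$ for $h\in\Hc$ and $E$ symmetric.
\item The Khatri--\v Sid\'ak inequality: $\Pb(X\in E,\,|\xi|\le r)\ge\Pb(X\in E)\,\Pb(|\xi|\le r)$ for $E$ closed, symmetric and convex, and $\xi$ a linear functional of $X$.
\end{itemize}
Put $b=d+\alpha-4$, $u_n=\sqrt{2b\log n}$ and $Y=n^{\alpha/2}X(\cdot/n)$. Then $Y$ has the law of $X$, and $X(z/n)/a_n=Y(z)/(n^2u_n)$. We apply the criterion of Section \ref{pf:low} to $\nu_n=\Pb(X/a_n\in\cdot\,,\Omega_n)$, which is exponentially tight by Schilder's theorem.

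\textbf{Lower bound.}
By Lemma \ref{lm:approx}, it suffices to consider a regular $\psi\in\Hc$ with $D^2\psi-tI\in\Ac$ near $K$, for some $t>0$. Fix $M$ with $M^2b\ge2d$, and a radius $\rho\ge1$ to be chosen. Let $\mathcal L_\rho$ be the polytope of the $\lambda\in\mathcal L$ supported in $\{|y|\le\rho\}$. Let $E$ be the symmetric convex set of paths defined by the following conditions:
\begin{itemize}
\item $\|X\|_\infty\le\eps a_n/2$;
\item $|Y(z)-Y(z')|\le Mu_n|z-z'|$ for all $z,z'\in\Pi$ within distance $1$ of $nK$;
\item $|\Delta^\lambda Y(z)|\le u_n\sd(\lambda)$ for all $z\in\Pi\cap nK$ and all vertices $\lambda$ of $\mathcal L_\rho$.
\end{itemize}
By the Khatri--\v Sid\'ak inequality, for large $n$,
\[
\Pb(X\in E)\ge\tfrac12(1-n^{-2d})^{CN^2}(1-n^{-b})^{CN}\ge\exp(-Cn^{4-\alpha})=e^{-o(a_n^2)}.
\]

We claim that on this event $V=Y+u_n\Psi$ is convex on $\Pi\cap nK$, where $\Psi=n^2\psi(\cdot/n)$. Fix $z\in\Pi\cap nK$ and let $A=D^2\psi(z/n)-tI\in\Ac$. For large $n$, uniformly in $z$,
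\[
\Psi(z+y)-\Psi(z)-\langle\nabla\Psi(z),y\rangle\ge q_A(y)\qquad\text{for }|y|\le\rho .
\]
Hence $\Delta^\lambda V(z)\ge0$ at the vertices of $\mathcal L_\rho$, and so on all of $\mathcal L_\rho$. By linear programming duality there is $p\in\R^d$ with $V(z+y)\ge V(z)+\langle p,y\rangle$ for all $y\in\Z^d$ with $|y|\le\rho$. Taking $|y|=1$ gives $|p-u_n\nabla\Psi(z)|\le C_0u_n$, where $C_0$ does not depend on $\rho$. Since $D^2\psi\ge tI$, for any $z+y\in\Pi\cap nK$ we get
\[
V(z+y)-V(z)-\langle p,y\rangle\ge u_n\big(t|y|^2/2-(M+C_0)|y|\big).
\]
This is nonnegative for $|y|>\rho$ if we choose $\rho\ge2(M+C_0)/t$. So $V$ has a supporting affine function at $z$, which proves the claim.

The shift inequality now yields
\[
\nu_n(B(\psi,\eps))\ge\Pb(X\in a_n\psi+E)\ge\exp\big(-a_n^2(\tfrac12\|\psi\|^2+o(1))\big).
\]

\textbf{Upper bound.}
Schilder's theorem gives the bound $-\frac12\|\psi\|_K^2$. If $\|\psi\|_K<\infty$, then $\psi\in H^2(\inr K)$ because $d+\alpha>4$. If its weak Hessian lies in $\Ac$ a.e., then $\psi$ is convex and there is nothing more to prove. Otherwise we must show that $a_n^{-2}\log\nu_n(B(\psi,\eps))\to-\infty$ for small $\eps$.

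At a Lebesgue point where $D^2\psi\notin\Ac$, we find $\lambda\in\mathcal L$ with $\sd(\lambda)>0$, a number $\eta\in(0,\frac15)$, and a smooth probability density $\chi$ with compact support in $\inr K$, such that
\[
\int\chi(x)\sum_y\lambda_yq_{D^2\psi(x)}(y)\,dx\le(1-5\eta)\sd(\lambda).
\]
The field $\xi_z=\Delta^\lambda Y(z)/\sd(\lambda)$, $z\in\Pi$, is stationary with unit variance. Let $Z_n=\{z\in\Pi:\chi(z/n)>0\}$, and consider the event $\Omega_n\cap\{\|X/a_n-\psi\|_\infty<\eps\}$ for large $n$. On it, $\xi_z\ge0$ for all $z\in Z_n$ by convexity. Moving the differences onto $\chi$ by summation by parts gives
\[
\frac1N\sum_z\chi(z/n)\xi_z\le(1-5\eta+C\eps+o(1))u_n\le(1-4\eta)u_n
\]
if $\eps$ is small. By Markov's inequality, at least $2cN$ sites of $Z_n$ then satisfy $\xi_z\le(1-3\eta)u_n$, for some $c>0$.

The spectral density of $\xi$ is $|\hat\lambda-1|^2g$, where $g(\omega)$ is a positive multiple of $\sum_{k\in\Z^d}|\omega+2\pi k|^{-d-\alpha}$. The function $g$ is continuous from the torus to $(0,\infty]$. It is thus a pointwise limit of even positive trigonometric polynomials lying below it. We may therefore write $\xi=\xi'+\xi''$ in law, with independent stationary Gaussian summands, where $\xi'$ has finite range of dependence and variance at least $(1-\eta)^2$.

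Any $cN$ sites contain $c'N$ sites at which the values of $\xi'$ are independent. So the probability that $\xi'_z<-\eta u_n$ at $cN$ or more sites of $Z_n$ is at most
\[
2^N\exp(-c'N\eta^2u_n^2/2)\le\exp(-c''N\log n).
\]
Outside this event, at least $cN$ sites of $Z_n$ satisfy $\xi''_z\le(1-2\eta)u_n$. Condition on $\xi''$, and select $c'N$ of these sites at which $\xi'$ is independent. At each of them, $\xi_z<0$ has conditional probability at least
\[
\Pb\big(\xi'_z<-(1-2\eta)u_n\big)\ge n^{-b+\delta}
\]
for some $\delta>0$, because $(1-2\eta)/(1-\eta)<1$. The probability that all these $\xi_z$ are nonnegative is at most $\exp(-c'n^{4-\alpha+\delta})$.

Both $N\log n$ and $n^{4-\alpha+\delta}$ are of larger order than $a_n^2$, which proves the upper bound.

The criterion gives the LDP and $\log\Pb(\Omega_n)\sim-a_n^2\min J$. The minimum is finite since $2I\in\Ac$, and positive since $0\notin\Ac$. It is attained at a single point by strict convexity. \qed

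\end{document}
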